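# Form Factors of Nucleon Resonances and the Resolution of Quark-Hadron Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy with which the twist expansion implies local Bloom-Gilman duality is determined. Resonance form factors of arbitrary spin are constructed which have the correct threshold and asymptotic behavior and add up to a scaling structure function. For any nonnegative $F_2$, bounds on the higher twists in its even moments are proved to imply duality at finite $Q^2$. If the higher twists grow as $(nM_0^2/Q^2)^k$ and are analytic in $n$, duality holds on intervals of $W^2$ long compared with $2\pi M_0^2$. The corresponding lengths are also found for factorial growth and for finitely many known twists. The constructed resonances show that all three lengths, including the constant $2\pi$, are optimal.

## 1. Introduction

More than fifty years ago Bloom and Gilman observed that the structure function $F_2$ in the resonance region follows the scaling curve on average [1]. The agreement holds even near individual peaks, a property called local duality.

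One approach to this property starts from the resonances. An infinite series of them can reproduce scaling [2–4]. Davidovsky and Struminsky [5] combined threshold behavior, quark counting rules and measured photocouplings in one set of form factors, and showed qualitatively how the peaks move along a scaling curve.

The other approach starts from the moments of $F_2$. De Rújula, Georgi and Politzer [6] argued that the correction of twist $2k+2$ to the $n$-th moment has relative size $(nM_0^2/Q^2)^k$, with $M_0\simeq0.4$ GeV. Many moments are then close to their leading-twist values, and so some local duality must hold. This remains the standard explanation [7–9].

The argument does not say how short the averaging interval may be, or how large the error is. Ji and Unrau [7] note that duality becomes more local as more moments are constrained. West's dispersive argument [10] concerns the resonance region as a whole. Experiments, meanwhile, test duality interval by interval [11].

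In this article we find the shortest interval and the error. With $s=W^2-m^2$, where $m$ is the nucleon mass, the result is as follows.

| Information on higher twists | Resolution in $W^2$ |
|---|---|
| all orders, of size $(nM_0^2/Q^2)^k$ | $2\pi M_0^2$ |
| all orders, with an extra factor $(k!)^\gamma$ | of order $M_0^2\,(s/M_0^2)^{\gamma/(1+\gamma)}$ |
| finitely many orders | of order $s/\ln(s/M_0^2)$ |

The bounds on the higher twists are assumptions, stated precisely in Section 3. Each line of the table is attained by the resonance form factors of Section 2.

Several ideas are borrowed. We use the extremal functions of Beurling and Selberg [12], which Mukhametzhanov and Pal applied to level densities in conformal field theory [13]. The last two rates have counterparts in the Tauberian remainder theory of Freud, Korevaar and Ganelius [14]. The link between duality violation and the divergence of the operator expansion is discussed by Shifman [15]. Bounds on smeared spectra from finitely many Euclidean data are obtained by convex optimization in [16].

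## 2. Form Factors

We write $x=Q^2/(Q^2+s)$. For a resonance $R$ of mass $M$ we put $s_R=M^2-m^2$ and $Q_\pm^2=(M\pm m)^2+Q^2$. The photon momentum in its rest frame is $|\vec q|=Q_+Q_-/2M$.

In terms of the helicity form factors $G_{\pm,0}$ of [5, 17], a narrow resonance contributes $\omega_R\,\delta(s-s_R)$ to $F_2$, where

$$
\omega_R=\frac{2m^2Q^2(Q^2+s_R)}{Q_+^2Q_-^2}\left(|G_+|^2+2|G_0|^2+|G_-|^2\right).\tag{1}
$$

The moments, with the elastic peak included, are

$$
\mathcal M(n)=\int_0^1x^{n-2}F_2\,dx=\frac1{Q^2}\int_0^\infty x^nF_2\,ds.\tag{2}
$$

Quark counting requires $G_+,G_0,G_-$ to fall as $Q^{-3},Q^{-4},Q^{-5}$. Any finite sum of resonances, narrow or of Breit-Wigner shape, therefore has $\mathcal M(n)=O(Q^{-8})$. In particular, the sum in [5] has no leading-twist part, and infinitely many states must be added.

Let the levels $s_j$ be fixed by $\alpha(s_j)=j$, $j=1,2,\dots$, with one of the trajectories

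$$
\alpha(s)=(s/\Lambda^2)^{1/(1+\gamma)},\qquad\gamma\ge0,\tag{3}
$$

$$
\alpha(s)=K_0\ln^2(1+s/\Lambda^2),\qquad K_0\ge1.\tag{4}
$$

At level $j$ we place resonances of spin $J=l+\frac12$, $l=0,\dots,j$, in the abnormal parity sequence $\frac12^-,\frac32^+,\frac52^-,\dots$. Their threshold behavior must be $|\vec q|^{J-1/2}$ [18].

We use the gauge-invariant vertex

$$
\bar\psi_{\beta_1\dots\beta_l}\,q^{\beta_1}\cdots q^{\beta_l}\left[f_1\,(q^2\gamma^\mu-q^\mu\,\gamma\!\cdot\!q)+f_2\,i\sigma^{\mu\nu}q_\nu\right]\gamma_5\,\psi_N .
$$

Contraction with $q$ selects the helicities $\pm\frac12$ and gives a factor proportional to $|\vec q|^l$. What remains is the standard $\frac12^+\to\frac12^-$ matrix element [19]. Absorbing constants into $f_{1,2}$, we have, up to phases,

$$
G_+=|\vec q|^lQ_+\left[Q^2f_1+(M-m)f_2\right],\quad
G_0=|\vec q|^l\frac{Q_+Q}{\sqrt2}\left[(M-m)f_1-f_2\right],\quad G_-=0.\tag{5}
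$$

If $f_{1,2}$ are regular at $|\vec q|=0$, all kinematic relations there, including Siegert's, hold automatically.

To share the strength of a level among its spins, put $X=Q^2+M^2+m^2$ and

$$
a=\frac{4Q_+Q_-}{5X+6mM},\qquad b=\frac{3X+10mM}{5X+6mM},\qquad c_{jl}=\binom jl^{1/2}a^l\,b^{j-l}.
$$

Since $Q_+^2Q_-^2=X^2-4m^2M^2$, we have $a^2+b^2=1$, and hence $\sum_lc_{jl}^2=1$. For a constant $Z>0$ we choose

$$
|\vec q|^lf_1=\left(\frac{Z}{2m^2\alpha'(s_j)}\right)^{1/2}\frac{c_{jl}\,s_j^{3/2}}{(Q^2+s_j)^3},\qquad f_2=\sqrt{s_j}\,f_1.\tag{6}
$$

These form factors have the following properties.

- The $f_{1,2}$ are rational in $Q^2$. Their poles are timelike and lie between $q^2=(M-m)^2$ and $q^2=(M+m)^2$.
- At $Q_-=0$ we have $b=1$ and $a\propto|\vec q|$, so $G_+$ and $G_0$ behave exactly as $|\vec q|^{J-1/2}$.
- At large $Q^2$ we have $a\to\frac45$ and $b\to\frac35$, so $G_+\sim Q^{-3}$ and $G_0\sim Q^{-4}$ for every spin.
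- Since $0<\sqrt{s_j}-(M-m)<m$, we have $2|G_0|^2/|G_+|^2\le m^2/Q^2$. The Callan-Gross relation thus holds in the scaling limit.

Substitute (5) and (6) into (1) and use the identity

$$
\left[Q^2+(M-m)\sqrt{s_j}\right]^2+Q^2\left[M-m-\sqrt{s_j}\right]^2=Q_-^2\,(Q^2+s_j).
$$

All kinematic factors cancel, and at every $Q^2$

$$
F_2=F(x)\sum_{j\ge1}\frac{\delta(s-s_j)}{\alpha'(s_j)},\qquad F(x)=Zx(1-x)^3.\tag{7}
$$

We next find the twist expansion of (7). Let $\mathcal A(n)$ be the moments of $F$, and put $\varphi(s)=s^3(1+s/Q^2)^{-n-4}$. Then

$$
\mathcal M=ZQ^{-8}\sum_j\frac{\varphi(s_j)}{\alpha'(s_j)},\qquad \mathcal A=ZQ^{-8}\int_0^\infty\varphi\,ds .
$$

For real $n\ge2$, integrate $\varphi\cot\pi\alpha$ around the right half-plane, closing the contour along arcs $|\alpha|=j+\frac12$. In this half-plane $\operatorname{Im}\alpha$ has the sign of $\operatorname{Im}s$, so the only poles are the $s_j$. We obtain the Abel-Plana formula

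$$
\mathcal M(n)-\mathcal A(n)=\frac Z{Q^8}\sum_\pm\int_0^{\pm i\infty}\frac{\varphi(s)\,ds}{e^{\mp2\pi i\alpha(s)}-1}.
$$

Now expand $(1+s/Q^2)^{-n-4}$ in powers of $s/Q^2$. On the imaginary axis each Taylor remainder is bounded by the modulus of the first omitted term. Therefore

$$
\mathcal M(n)-\mathcal A(n)=\sum_{k=1}^{K-1}h_k(n)+r_K(n),\tag{8}
$$

where $h_1=h_2=h_3=0$ and the other $h_k$ are polynomials in $n$. For $k\ge4$,

$$
|h_k(n)|,\ |r_k(n)|\le\frac{Z\,(|n|+k)^{k-4}}{Q^{2k}}\,\frac{I_k}{(k-4)!},\qquad
I_k=2\int_0^\infty\frac{t^{k-1}\,dt}{e^{2\pi\operatorname{Im}\alpha(it)}-1}.\tag{9}
$$

The bound on $h_k$ holds for all complex $n$.

For the trajectory (3), put $\tau=2\pi\sin\frac{\pi}{2+2\gamma}$. Then

$$
I_k=2(1+\gamma)\Lambda^{2k}\,\tau^{-(1+\gamma)k}\,\Gamma\big((1+\gamma)k\big)\,\zeta\big((1+\gamma)k\big).
$$

Stirling's formula gives

$$
\frac{I_k}{(k-4)!}\le C\,(k!)^\gamma M_0^{2k}\qquad\text{whenever}\qquad M_0^2>\Lambda^2\left(\frac{1+\gamma}{\tau}\right)^{1+\gamma}.\tag{10}
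$$

For $\gamma=0$ this condition reads $\Lambda^2<2\pi M_0^2$. For the trajectory (4), $\operatorname{Im}\alpha(i\Lambda^2t)=K_0\ln(1+t^2)\arctan t$, so $I_k$ is finite for $4\le k<2\pi^2K_0$.

Finally, measured resonances can be included. Suppose $\omega_R$ is analytic at $Q^2=\infty$ and is $O(Q^{-6})$, as it is for the form factors of [5] and for (6). With $v=1/Q^2$, the resonance contributes $v^4\hat\omega(v)(1+s_Rv)^{-n}$ to $\mathcal M(n)$, where $\hat\omega$ is analytic near zero.

For small $v\ge0$, Cauchy's estimate gives $|\hat\omega^{(i)}|/i!\le CQ_1^{2i}$ with some constant $Q_1$. Put $k=r+4$. By Leibniz's rule and $i!\le(|n|+k)^i$, the $r$-th Taylor coefficient of $\hat\omega\,(1+s_Rv)^{-n}$ is at most

$$
C\,(|n|+k)^r\,\frac{(Q_1^2+s_R)^r}{r!}\le C\,e^{(Q_1^2+s_R)/M_0^2}\left[(|n|+k)M_0^2\right]^r .
$$

For real $n$ the same bound holds for the remainder. This has the form (9), (10) for any $M_0$.

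We may therefore replace finitely many levels by narrow resonances with the masses, photocouplings and form factors used in [5]. The scaling curve and the bounds survive, with a larger constant $C$.

## 3. Duality

Now let $F_2$ be an arbitrary nonnegative structure function, with any widths and any background. Fix $Q^2$ and put $N=Q^2/M_0^2$. Let $F$ be the leading-twist curve at this $Q^2$, with moments $\mathcal A(n)$. We take $\mathcal M(2)$ and $\mathcal A(2)$ to be finite and assume

$$
0\le F(x)\le Z\,x^{1-\kappa}(1-x)^p,\qquad p>1,\quad\kappa\ge2.\tag{11}
$$

The assumption on the higher twists takes one of two forms.

**Condition (T$_\gamma$).** The expansion (8) holds for all $K\ge1$ and all even integers $2\le n<N$, with

$$
|h_k(n)|,\ |r_k(n)|\le BZ\,(k!)^\gamma\,|n|^{-p-1}\left(\frac{|n|+k}{N}\right)^k.\tag{12}
$$

The terms $h_k$ are analytic for $\operatorname{Re}n>1$, $|n|<N$, and obey (12) there.

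**Condition (T$_*$).** Only the bound (12) on $r_1=\mathcal M-\mathcal A$ holds, for even integers $2\le n<N$.

Since $\mathcal A(n)\sim Zn^{-p-1}$ for $F\simeq Z(1-x)^p$, the bound (12) with $\gamma=0$ is the estimate of [6, 7]. Writing $|n|+k$ for $n$ only weakens it. Target mass terms are counted among the $h_k$. The quantities $Z$, $F$ and $h_k$ may depend on $Q^2$.

The bound on $h_k$ at complex $n$ is an additional assumption. It is the behavior of the Mellin transform of a correction enhanced by $(1-x)^{-k}$, as in [8]. The expansion itself is assumed only at even integers, where the operator expansion applies.

Let $I$ be an interval of $s$ with endpoints $s_0-\Delta\ge0$ and $s_0$. We measure the violation of duality by

$$
\mathcal D(I)=\frac{\left|\int_I(F_2-F)\,ds\right|}{Z\,(s_0/Q^2)^p}.
$$

If $F\simeq Z(1-x)^p$ and $\Delta\ll s_0\ll Q^2$, the relative violation on $I$ is $\mathcal D/\Delta$.

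**Theorem.** *For each $\epsilon_0>0$ there are positive constants $c$ and $C$, depending only on $p,\kappa,B,\gamma,\epsilon_0$, such that for $CM_0^2\le s_0\le cQ^2$:*

$$
\mathcal D\le(2\pi+\epsilon_0)M_0^2+CM_0^2\,\Delta/s_0\qquad\text{under (T}_0),\tag{13}
$$

$$
\mathcal D\le CM_0^2\,(s_0/M_0^2)^{\gamma/(1+\gamma)}\qquad\text{under (T}_\gamma),\ \gamma>0,\tag{14}
$$

$$
\mathcal D\le C\,s_0/\ln(s_0/M_0^2)\qquad\text{under (T}_*).\tag{15}
$$

*The constant $2\pi$ in (13) cannot be lowered, and the orders of (14) and (15) cannot be improved. The order of (15) cannot be improved even if (T$_0$) is assumed up to any fixed order $K$.*

For the proof we set $Z=1$ and pass to $y=\ln(1/x)$. Put $d\mu=F_2\,ds/Q^2$ and $\rho(y)\,dy=F\,ds/Q^2$. Then $\mathcal M$ and $\mathcal A$ are the Laplace transforms of $\mu$ and $\rho$, and (11) gives $\rho\le y^pe^{\kappa y}$.

In the variable $y$, let $I$ have upper endpoint $y_0$ and length $\ell$. Define

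$$
\sigma=\kappa+p/y_0,\qquad\bar\rho=y_0^p\,e^{\kappa y_0}.
$$

The function $y^pe^{-py/y_0}$ is largest at $y_0$. Hence

$$
e^{\sigma(y_0-y)}\rho(y)\le\bar\rho\qquad\text{for all }y\ge0.\tag{16}
$$

Fix $0<\epsilon\le\frac16$ and put $c_\epsilon=\epsilon^3/18$. Consider the half-disk $\Omega=\{\sigma+w:\operatorname{Re}w\ge0,\ |w|\le U\}$. Suppose that on $\Omega$

$$
\mathcal M-\mathcal A=E+D,
$$

with $E$ and $D$ analytic, $|D|\le D_0$ throughout, and $|D|\le\delta D_0$ at the even integers. Suppose also that a positive integer $L$ satisfies

$$
\frac{4Uy_0}{c_\epsilon}\le L\le\min\left(\frac U8,\ \frac16\ln\frac1\delta\right).\tag{17}
$$

Put $Y=c_\epsilon L/U\ge4y_0$ and $V=(1-3\epsilon)U$. The first three steps give a general inequality, and the fourth chooses $E$, $U$ and $L$.

*Step 1. From integer to complex $n$.* We show that

$$
|D(\sigma+w)|\le3D_0\,e^{-Y\operatorname{Re}w}\qquad(\operatorname{Re}w\ge0,\ |w|\le(1-\epsilon)U).\tag{18}
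$$

Choose $L$ even integers $\sigma+w_j$ with $w_j\in[U/4,U/2]$ and spacing $2\lfloor U/8L\rfloor\ge U/8L$. The map $z=2\zeta/(1-\zeta^2)$, $\zeta=w/U$, takes $\Omega$ to the right half-plane. The images $z_j$ lie in $[\frac8{15},\frac43]$ and are at least $1/4L$ apart.

Let $\Pi(z)=\prod_j(z-z_j)/(z+z_j)$, and let $\Pi_j$ be this product without its $j$-th factor. Then

$$
|\Pi_j(z_j)|\ge(j-1)!\,(L-j)!\left(\frac3{32L}\right)^{L-1},\qquad
\sum_j\frac1{|\Pi_j(z_j)|}\le\left(\frac{64e}3\right)^L\le e^{5L}.
$$

The function $P=\sum_jD(\sigma+w_j)\,\Pi_j/\Pi_j(z_j)$ agrees with $D$ at the chosen points. Since $\delta\le e^{-6L}$, it obeys $|P|\le e^{-L}D_0$. On the boundary $|\Pi|=1$, so the maximum principle gives $|D-P|\le2D_0|\Pi|$.

For $|\zeta|\le1-\epsilon$ we have $|z+z_j|\le3/\epsilon$ and

$$
\operatorname{Re}z=\frac{2(1-|\zeta|^2)\operatorname{Re}\zeta}{|1-\zeta^2|^2}\ge\frac\epsilon2\operatorname{Re}\zeta .
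$$

Each factor of $\Pi$ is therefore at most $\exp(-2z_j\operatorname{Re}z/|z+z_j|^2)\le\exp(-c_\epsilon\operatorname{Re}\zeta)$ in modulus. This proves (18).

*Step 2. Use of positivity.* We need the following result of Beurling and Selberg [12]. For every bounded interval $I'$ there are integrable functions $S^-\le\mathbf 1_{I'}\le S^+$ whose Fourier transforms vanish outside $[-V,V]$. They satisfy

$$
\int|S^\pm-\mathbf 1_{I'}|\,dy=\frac{2\pi}V,\qquad |S^\pm(y)|\le\frac{8}{V^2\operatorname{dist}(y,I')^2}\quad\text{outside }I'.
$$

The function $g=e^{\sigma(y-y_0)}\mathbf 1_I$ is the average, over $0<\lambda<1$, of the indicators of the intervals $\{g>\lambda\}$. Averaging their $S^\pm$ gives functions $g^-\le g\le g^+$ with Fourier transforms supported in $[-V,V]$. They obey

$$
\int|g^\pm-g|\,dy=\frac{2\pi}V,\qquad\|g^\pm\|_1\le\ell+\frac{2\pi}V,\qquad|g^\pm(y)|\le\frac8{V^2(y-y_0)^2}\quad(y>y_0).\tag{19}
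$$

Because $\mu\ge0$, the number $\mu(I)$ lies between the two integrals $\int g^\pm e^{\sigma(y_0-y)}d\mu$. By (16) and (19), the same integrals with $\rho\,dy$ in place of $d\mu$ differ from $\int_I\rho\,dy$ by at most $2\pi\bar\rho/V$.

Write $\hat g(t)=\int g\,e^{ity}dy$. Fourier inversion then gives

$$
\left|\mu(I)-\int_I\rho\,dy\right|\le\frac{2\pi\bar\rho}V+\frac{e^{\sigma y_0}}{2\pi}\max_\pm\left|\int_{-V}^V\hat g^\pm(t)\,(E+D)(\sigma+it)\,dt\right|.\tag{20}
$$

*Step 3. The contribution of $D$.* Let $0\le\chi\le1$ be smooth, equal to one on $[-V,V]$, and supported in $|t|\le(1-2\epsilon)U$, with $|\chi'''|\le CU^{-3}$. Put

$$
d(y)=\frac1{2\pi}\int\chi(t)\,D(\sigma+it)\,e^{ity}\,dt .
$$

The $D$ term in (20) equals $e^{\sigma y_0}\int g^\pm d\,dy$. We split this integral at $y=Y/2$.

For $y\le Y/2$, consider the third primitive

$$
\Phi(w)=\frac12\int_{\epsilon U}^w(w-w')^2\,e^{w'y}\,D(\sigma+w')\,dw' .
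$$

For $w=it$ in the support of $\chi$, integrate first vertically to $\epsilon U+it$ and then horizontally. By (18),

$$
|\Phi(it)|\le CD_0\left(U^3e^{-\epsilon UY/2}+Y^{-3}\right)\le CD_0Y^{-3}.
$$

Three integrations by parts give $|d(y)|\le CD_0U^{-2}Y^{-3}$. Since $\|g^\pm\|_1\le CY$, this region contributes at most $CD_0(UY)^{-2}$.

For $y>Y/2$, Plancherel's theorem gives $\|d\|_2\le CD_0U^{1/2}$. By (19), the $L^2$ norm of $g^\pm$ on this region is at most $CU^{-2}Y^{-3/2}$. The contribution is therefore at most $CD_0(UY)^{-3/2}$.

Since $UY=c_\epsilon L$, we arrive at

$$
\left|\mu(I)-\int_I\rho\,dy\right|\le\frac{2\pi\bar\rho}V+e^{\sigma y_0}\left[\left(\frac\ell{2\pi}+\frac1V\right)\int_{-V}^V|E(\sigma+it)|\,dt+\frac{CD_0}{L^{3/2}}\right].\tag{21}
$$

*Step 4. Choice of parameters.* Put $S=Ny_0$. In the range of the theorem $y_0$ is small, while $S$ is large and lies between $s_0/2M_0^2$ and $s_0/M_0^2$.

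We take $E=\sum_{k<K}h_k$, so that $D=r_K$ at even integers. In each case below $\Omega$ lies in $|n|<N$, the product $Uy_0$ is large, and

$$
|E(n)|\le C|n|^{-p}/N\quad\text{on }\Omega.\tag{22}
$$

Let $n_0$ be the largest even integer not exceeding $\sigma$. Positivity and the bound on $r_1$ give, on $\Omega$,

$$
|\mathcal M(n)|\le\mathcal M(n_0)\le\Gamma(p+1)(n_0-\kappa)^{-p-1}+Cn_0^{-p-1}\le Cy_0^{p+1}.
$$

The same bound holds for $\mathcal A$ and $E$. So we may take $D_0=Cy_0^{p+1}$, and for $\delta$ any upper bound on $(K!)^\gamma((n+K)/N)^K$ at the even integers of $\Omega$.

Since $p>1$, (22) gives $\int|E|\,dt\le Cy_0^{p-1}/N$. We also have $\ell/y_0\le\Delta/s_0$, $y_0\le s_0/Q^2$ and $L\ge Uy_0$. Thus (21) becomes

$$
\mathcal D\le\left(1+\frac{s_0}{Q^2}\right)^\kappa\left[\frac{Q^2}U\left(\frac{2\pi}{1-3\epsilon}+\frac C{\sqrt{Uy_0}}\right)+CM_0^2\frac\Delta{s_0}\right].\tag{23}
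$$

Under (T$_0$), take

$$
U=(1-3\epsilon)N,\qquad K=\lfloor\epsilon N\rfloor,\qquad L=\lfloor\epsilon^2N/12\rfloor .
$$

For large $S$ we have $\sigma\le\epsilon N$, so $(|n|+k)/N\le1-\epsilon$ on $\Omega$ for $k\le K$. Summing (12) gives (22), and we may take $\delta=e^{-\epsilon K}$. Condition (17) holds for small $y_0$. Choosing first $\epsilon$ small, and then $y_0$ small and $S$ large, turns (23) into (13).

Under (T$_\gamma$) with $\gamma>0$, take $\epsilon=\frac16$ and

$$
K=\left\lceil(16S/c_\epsilon)^{1/(1+\gamma)}\right\rceil,\qquad U=\frac N{8K^\gamma},\qquad L=\lfloor K/16\rfloor .
$$

Here $Uy_0$ is of order $K$, so $\sigma\le U$ for large $S$. Also $K\le2U$ for small $y_0$. Hence $K^\gamma(|n|+k)/N\le\frac12$ on $\Omega$ for $k\le K$. Using $k!\le K^{k-1}$, we get

$$
(k!)^\gamma\left(\frac{|n|+k}N\right)^k\le2^{1-k}\,\frac{|n|+k}N .
$$

This gives (22) and $\delta=2^{-K}$, and (17) holds. Since $Q^2/U=8M_0^2K^\gamma$, (23) yields (14).

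Under (T$_*$), take $\epsilon=\frac16$, $K=1$, $E=0$ and

$$
U=\frac{c_\epsilon\ln S}{96\,y_0},\qquad L=\left\lfloor\tfrac1{12}\ln S\right\rfloor .
$$

For large $S$ we have $(n+1)/N\le3U/N\le S^{-1/2}$ at the even integers of $\Omega$, so we may take $\delta=S^{-1/2}$. Condition (17) holds for small $y_0$, and (23) yields (15).

*Step 5. Optimality.* The structure function (7) satisfies (11) with $p=3$ and $\kappa=2$. Note that $(|n|+k)^{k-4}\le|n|^{-4}(|n|+k)^k$. For $K<4$ we use $r_K=r_4$ and $N^{-4}\le n^{-4}(n/N)^K$.

By (9) and (10), the trajectory (3) therefore satisfies (T$_\gamma$), with $B$ independent of $Q^2$. The trajectory (4) satisfies (T$_0$) up to any prescribed order when $K_0$ is large enough.

Let $I$ consist of the single level $s_j$. By (7),

$$
\mathcal D=\frac{(1+s_j/Q^2)^{-4}}{\alpha'(s_j)}\longrightarrow\frac1{\alpha'(s_j)}\qquad(Q^2\to\infty).
$$

In the three cases $1/\alpha'$ equals

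$$
\Lambda^2,\qquad(1+\gamma)\Lambda^2\left(\frac s{\Lambda^2}\right)^{\gamma/(1+\gamma)},\qquad\frac{s+\Lambda^2}{2K_0\ln(1+s/\Lambda^2)} .
$$

In the first case $\Lambda^2$ may be any number below $2\pi M_0^2$. Moreover, $F_2$ vanishes between neighboring levels, so duality fails completely on intervals of these lengths. This completes the proof. ∎

The constants become explicit when $Q^2\to\infty$ at fixed $I$. Assume (T$_0$) with the same $B,p,\kappa,M_0$ for all large $Q^2$. Let $\sigma_0=pM_0^2/s_0<1$ and $0<t_0<1-\sigma_0$.

Apply (21) with $V=t_0N$, $K=\lfloor\epsilon N\rfloor$ and $L$ a small multiple of $N$. Choose $\epsilon$ so that $\Omega$ lies in $|n|\le(1-2\epsilon)N$. The last term of (21) contributes $O(N^{-3/2})$ to $\mathcal D$, and the sum of (12) tends to a geometric series by dominated convergence. Hence

$$
\limsup_{Q^2\to\infty}\mathcal D\le\frac{2\pi M_0^2}{t_0}+\frac{e^pB}{2\pi}\left(\frac{M_0^2}{s_0}\right)^p\left(\Delta+\frac{2\pi M_0^2}{t_0}\right)\int_{-t_0}^{t_0}\frac{dt}{|\sigma_0+it|^p\,(1-|\sigma_0+it|)}.\tag{24}
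$$

This covers every interval with $s_0>pM_0^2$, although the bound is weak near that limit.

We can now return to the form factors. Keep the assumptions of (24), take $p=3$, and let $F/[Z(1-x)^3]\to1$ as $x\to1$, uniformly in $Q^2$. Suppose that $F_2$ consists of narrow resonances, and fix $\Delta$ and $\eta>0$. For sufficiently large $s_0$, and then sufficiently large $Q^2$, formulae (1) and (13) give

$$
\Delta-2\pi M_0^2-\eta\ \le\ \frac{2m^2Q^6}{Zs_0^3}\sum_{s_R\in I}\left(|G_+|^2+2|G_0|^2+|G_-|^2\right)\ \le\ \Delta+2\pi M_0^2+\eta.\tag{25}
$$

The upper bound remains true when a background is present.

Thus the $Q^{-3}$ law, which is an input in [5], follows from the moments for the summed strength in every sufficiently high interval longer than $2\pi M_0^2$. Its normalization is fixed by the scaling curve within the limits (25).

In particular, no such interval can be empty. Narrow levels with constant spacing $1/\alpha'$ are compatible with (T$_0$) only if

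$$
M_0^2\ge\frac1{2\pi\alpha'}.
$$

The right side is the string tension. For $\alpha'=0.9\ \text{GeV}^{-2}$ this gives $M_0\ge0.42$ GeV, close to the value fitted in [6]. The agreement is only suggestive, because that fit does not measure the growth of high orders and real resonances have widths.

## 4. Conclusion

The form factors (5), (6) have the required threshold and asymptotic behavior for every spin and sum to a scaling structure function. They can be combined with the measured resonances of [5], whose sum alone does not scale.

For a general nonnegative $F_2$, the explanation of duality by the twist expansion has been given a quantitative and optimal form. A bound on the twist-four correction alone guarantees a resolution of only $s/\ln(s/M_0^2)$. Growth as $k!$ gives intervals of $W$ of constant width, of order $M_0$. Geometric growth gives the constant interval $2\pi M_0^2$ in $W^2$, and linear trajectories attain it.

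The conditions (T$_\gamma$) and (T$_*$) have not been derived from QCD. The constants $c$ and $C$ have not been optimized, so the theorem does not account numerically for the accuracy observed for the lowest resonances at $Q^2$ of a few GeV$^2$. The best constant in (14) and the extension to $g_1$ remain to be studied.
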